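\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\ph{\mathrm{ph}}
\newcommand\KO{\widetilde{KO}}
\newcommand{\dlra}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{The smooth structure sets of stably parallelisable manifolds and local group structures in smooth surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Crowley's calculation of $\cS^{Diff}(S^p\times S^q)$ to all closed, simply-connected, stably parallelisable manifolds of dimension at least $5$, with closed formulae for products of any number of spheres. In all large dimensions $4m-1$, no infinite structure set of this kind has a group structure compatible with the surgery exact sequence. We then identify the primes responsible. The $p$-local smooth surgery exact sequence is a sequence of abelian groups for all closed oriented manifolds of dimension at least $5$, with any fundamental group, if and only if $p=2$ or $p$ is a regular prime modulo which $2$ has even order.
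\end{abstract}

\section{Introduction}
Let $M$ be a closed, connected, oriented, smooth manifold of dimension $n\geq 5$ with fundamental group $\Gamma$. For $Cat=Diff$ or $Top$, the elements $[N,f]$ of the structure set $\cS^{Cat}(M)$ are represented by orientation preserving simple homotopy equivalences $f:N\to M$ from $Cat$ manifolds. The forgetful maps $F$ relate the two surgery exact sequences:
\begin{equation}\label{ses}
\begin{array}{ccccccccc}
{[\Sigma M,G/O]}&\dlra{\theta}&L_{n+1}(\Gamma)&\dlra{\omega}&\cS^{Diff}(M)&\dlra{\eta}&[M,G/O]&\dlra{\theta}&L_n(\Gamma)\\
\downarrow&&\|&&\downarrow&&\downarrow&&\|\\
{[\Sigma M,G/Top]}&\dlra{\theta}&L_{n+1}(\Gamma)&\dlra{\omega}&\cS^{Top}(M)&\dlra{\eta}&[M,G/Top]&\dlra{\theta}&L_n(\Gamma).
\end{array}
\end{equation}
The group of homotopy spheres $\Theta_n$ acts on $\cS^{Diff}(M)$ by connected sum. Let $\sigma_{n+1}\in bP_{n+1}\subset\Theta_n$ be the image of the generator of $L_{n+1}(e)$. The image of $\pi_{4k}(G/O)$ in $\pi_{4k}(G/Top)=\Z$ is generated by
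\[ t_{4k}=a_k\,2^{2k-2}(2^{2k-1}-1)\,\mathrm{Num}(B_k/4k),\]
where $a_k$ is $1$ for even $k$ and $2$ for odd $k$, and $B_1=1/6$, $B_2=1/30,\dots$ are the Bernoulli numbers. For $k\geq2$ this is the order of $bP_{4k}$; see \cite{KM} and \cite[\S5]{C}.

Crowley \cite[Theorems 1.5 and 1.6]{C} calculated $\cS^{Diff}(S^p\times S^q)$ for $p,q\geq 2$. He found that $\Theta_{p+q}$ acts freely except possibly for $S^{4j-1}\times S^{4k}$, where the stabilisers are the subgroups of $8\,t_{4j}t_{4k}\cdot bP_{4(j+k)}$, a group of odd order. He checked in four cases that this group is non-zero, and expected it to vanish rarely or never \cite[Remark 1.7]{C}. More recently Biswas \cite{Bi} gave explicit representatives modulo $\Theta_n$, and the almost diffeomorphism classification, for three families of products of two spheres.

We extend Crowley's calculation to all simply-connected stably parallelisable manifolds, and we prove that his group vanishes at most finitely often. We also show that the oddness of its order is a case of a theorem about all manifolds. Here is a first example with three factors.

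\begin{Example}\label{ex}
There is an exact sequence of pointed sets
\[0\longrightarrow\Z_{992}\longrightarrow\cS^{Diff}(S^3\times S^4\times S^4)\dlra{\eta}\Z^3\times\Z_2\longrightarrow0.\]
The fibre over $(d,\epsilon)$ has $992$ elements if $d\in31\cdot\Z^3$, and $32$ elements otherwise.
\end{Example}

In general, let $M=S^{n_1}\times\dots\times S^{n_s}$ with all $n_i\geq2$. For a non-empty $I\subset\{1,\dots,s\}$ let $M_I$ be the corresponding subproduct and $n_I$ its dimension. Let $c_I:M\to M_I\to S^{n_I}$ be projection followed by collapse, and let $u_I\in H^{n_I}(M)$ be the pull-back of the generator. For a family $x=(x_I)$ with $x_I\in\pi_{n_I}(G/O)$, define integers $d_I$ by $F(x_I)=d_It_{n_I}$ when $4\mid n_I$, and put
\[\cL(x)=\prod_{4\mid n_I}(1+8\,d_I\,t_{n_I}u_I).\]

\begin{Theorem}\label{prodthm}
For $M=S^{n_1}\times\dots\times S^{n_s}$ there is an exact sequence of pointed sets
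\[0\longrightarrow\Theta_n\longrightarrow\cS^{Diff}(M)\dlra{\eta_0}\prod_I\pi_{n_I}(G/O)\dlra{\partial}bP_n,\]
where $I$ runs over the non-empty proper subsets, and the fibres of $\eta_0$ are the orbits of $\Theta_n$. If $4\mid n$ then $\partial(x)=\frac18\langle\cL(x),[M]\rangle\,\sigma_n$, and otherwise $\partial=0$. The action of $\Theta_n$ is free unless $n\equiv3$ mod $4$. In that case the stabiliser of a point of $\eta_0^{-1}(x)$ is generated by the elements
\[t_{n+1-n_I}\,\langle\cL(x),[M_I]\rangle\,\sigma_{n+1},\qquad 4\mid n_I.\]
\end{Theorem}

For $s=2$ this is Crowley's calculation. The general result needs some notation. A map $x:Z\to G/O$ has an underlying stable bundle $\xi_x$, whose sign we fix so that $TN=f^*(TM+\xi_x)$ stably when $x=\eta([N,f])$. We write $\cL(x)$ for the Hirzebruch class of $\xi_x$ and $\kappa(x)\in H^{4*+2}(Z;\Z_2)$ for the Kervaire class of $x$. Let $\ph_k$ be the degree $4k$ part of the Pontrjagin character. Given a prime $p$, let $r=3$ if $p=2$, and otherwise let $r>0$ generate $(\Z/p^2)^\times$. Put
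\[\mu_k=(-1)^{k-1}(r^{2k}-1)\,2^{2k+1}(2^{2k-1}-1)\,B_k/4k\ \in\ \Z_{(p)}.\]
Finally, let $M_0$ be $M$ with an open disc removed and let $\eta_0$ be $\eta$ followed by restriction to $M_0$.

\begin{Theorem}\label{mainthm}
Let $M$ be simply-connected and stably parallelisable. There is an exact sequence of pointed sets
\[0\longrightarrow\Theta_n\longrightarrow\cS^{Diff}(M)\dlra{\eta_0}[M_0,G/O]\dlra{\partial}bP_n\]
in which the fibres of $\eta_0$ are the orbits of $\Theta_n$. Moreover:
\begin{enumerate}
\item Every $x_0\in[M_0,G/O]$ extends to some $x\in[M,G/O]$. If $n\equiv0$ mod $4$ then $\partial(x_0)=\frac18\langle\cL(x),[M]\rangle\sigma_n$, and this element has odd order. If $n\equiv2$ mod $4$ then $\partial(x_0)=\langle\kappa(x),[M]\rangle\sigma_n$.
\item If $n\not\equiv3$ mod $4$ then $\Theta_n$ acts freely.
\item If $n=4m-1$, the stabiliser of a structure with normal invariant $x$ is a subgroup of $bP_{4m}$ of odd order. For odd $p$, its $p$-primary part consists of the elements
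\[\tfrac18\Big\langle\cL(x)\sum_k\mu_k\ph_k(\xi),[M\times S^1]\Big\rangle\,\sigma_{4m}\in bP_{4m}\otimes\Z_{(p)},\qquad\xi\in\KO(\Sigma M)_{(p)}.\]
\item If $n=4m-1$ and $H^{4k}(M;\Q)\neq0$ with $0<k<m$, then some stabiliser contains $8\,t_{4k}t_{4(m-k)}\cdot bP_{4m}$.
\end{enumerate}
\end{Theorem}

The study of $[M_0,G/O]$ and of such obstructions by means of $K$-theory goes back to Brumfiel \cite{Bru}. For products of spheres, exactness at $\Theta_n$ also follows from Schultz's theorem \cite{Sc}. Part 4 shows that Crowley's group matters for all these manifolds, and we prove that it is almost always non-zero.

\begin{Theorem}\label{numthm}
There is an effectively computable $m_0$ such that $8\,t_{4j}t_{4k}\cdot bP_{4(j+k)}\neq0$ for all $j,k\geq1$ with $j+k\geq m_0$.
\end{Theorem}

\begin{Corollary}\label{freecor}
Let $M$ be simply-connected and stably parallelisable of dimension $4m-1$, with $m\geq m_0$. Then $\Theta_{4m-1}$ acts freely on $\cS^{Diff}(M)$ if and only if $\cS^{Diff}(M)$ is finite. If it is infinite, no group structures make $\eta$ a homomorphism.
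\end{Corollary}

\begin{proof}
The map $\eta$ is onto with finite fibres, so $\cS^{Diff}(M)$ is finite exactly when $H^{4k}(M;\Q)=0$ for all $k>0$. In that case $\cL(x)=1$ for all $x$, so every stabiliser equals that of the base point, which is trivial. Otherwise Theorems \ref{mainthm}(4) and \ref{numthm} give fibres of $\eta$ of two different sizes.
\end{proof}

Similarly, by the criterion in the proof of \cite[Corollary 1.10]{C}, the image of $\cS^{Diff}(S^{4j}\times S^{4k})$ in the topological structure set is not a subgroup when $j+k\geq m_0$.

\subsection{Group structures after localisation}
We now allow arbitrary $M$ and $\Gamma$. Write $+$ for Whitney sum on $G/O$ and $G/Top$, and $\oplus$ for the addition on $G/Top$ which comes from the quadratic $L$-spectrum. With $\oplus$, the lower row of (\ref{ses}) is a sequence of abelian groups \cite{KS,N,Ra1}. Nicas \cite{N} asked whether the upper row is one too; see also Weinberger \cite{We}. Crowley's examples show that it is not. He pointed out that they leave room for a positive answer at the prime $2$, in a sense to be made precise \cite[Remark 1.12]{C}.

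We use the following definition. By \cite{Q,N}, $\cS^{Cat}(M)$ is the set of components of the homotopy fibre of
\begin{equation}\label{fib}
\mathrm{Map}(M,G/Cat)\longrightarrow\mathrm{Map}(M,G/Top)\longrightarrow\mathbb{L}_n(\Gamma).
\end{equation}
Here $G/Diff=G/O$, $\pi_i\mathbb{L}_n(\Gamma)=L_{n+i}(\Gamma)$, and the second map is an infinite loop map for $\oplus$. Given a non-empty set of primes $P$, localise the map $G/Cat\to G/Top$ and this infinite loop map at $P$. Let $\cS^{Cat}(M)_P$ be the set of components of the new homotopy fibre. We obtain a $P$-local version of (\ref{ses}), which receives a map from (\ref{ses}) and equals it when $P$ contains every prime.

Call $p$ \emph{good} if $p=2$ or if $p$ divides no $t_{4k}$. By the theorems of von Staudt and Kummer, an odd prime is good exactly when it is regular and $2$ has even order modulo $p$. The good primes below $50$ are $2,3,5,11,13,17,19,29,41,43$.

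\begin{Theorem}\label{grpthm}
For a non-empty set of primes $P$ the following are equivalent.
\begin{enumerate}
\item Every prime in $P$ is good.
\item For every $M$ there are abelian group structures on $\cS^{Diff}(M)_P$ and $[M,G/O]_P$ which make the $P$-local version of (\ref{ses}) a commutative diagram of abelian groups with exact rows.
\item For every $M$, the $P$-primary part of the stabiliser of $[N,f]$ in $\Theta_n$ is the same for all $[N,f]\in\cS^{Diff}(M)$.
\end{enumerate}
\end{Theorem}

The stabiliser of $[N,f]$ is the homotopy inertia group $I_h(N)$. Thus the $2$-primary part of $I_h(N)$ depends only on the oriented simple homotopy type of $N$. The main work is at the prime $2$, which divides every $t_{4k}$. There we construct a self-equivalence $\lambda$ of $(G/O)_{(2)}$ such that $F\lambda(x+y)=F\lambda(x)\oplus F\lambda(y)$.

\begin{Remark}
Our group structure on $[M,G/O]_P$ is natural in $M$. The one on $\cS^{Diff}(M)_P$ involves choices, and we do not claim that it is natural. We also do not prove that $m_0=2$ is possible in Theorem \ref{numthm}: finitely many pairs $(j,k)$ remain undecided.
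\end{Remark}

Section \ref{prelim} collects the results we quote and finds the possible Hirzebruch classes of $2$-local normal invariants. Section \ref{calc} proves Theorems \ref{prodthm} and \ref{mainthm}. Section \ref{add} constructs a new addition on $G/O$, which Section \ref{grp} uses to prove Theorem \ref{grpthm}. Theorem \ref{numthm} is proved in Section \ref{num}.

\section{Surgery preliminaries}\label{prelim}
Throughout, $Z$ is a connected CW complex and $[Z,X]_P$ means $[Z,X_P]$. The first result is due to Morgan and Sullivan \cite{MS} and Rourke and Sullivan \cite{RS}. For its relation to the $L$-spectrum see \cite{TW}, and also \cite{H}.

\begin{Theorem}\label{MSthm}
There are classes $\ell\in H^{4*}(G/Top;\Z_{(2)})$ and $\kappa\in H^{4*+2}(G/Top;\Z_2)$ with the following properties.
\begin{enumerate}
\item They define a group isomorphism
\[([Z,G/Top]_{(2)},\oplus)\cong\prod_{i>0}H^{4i}(Z;\Z_{(2)})\times H^{4i-2}(Z;\Z_2).\]
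\item $\ell(x+y)=\ell(x)+\ell(y)+8\ell(x)\ell(y)$ and $\kappa(x+y)=\kappa(x)+\kappa(y)$.
\item The class $1+8\ell$ is pulled back from a class in $H^{4*}(BSTop;\Z_{(2)})$ whose rationalisation is the Hirzebruch class.
\end{enumerate}
\end{Theorem}

For $x\in[Z,G/O]_{(2)}$ we abbreviate $\ell(Fx)$ and $\kappa(Fx)$ to $\ell(x)$ and $\kappa(x)$. So $\cL(x)=1+8\ell(x)$ rationally, and $8\ell(x)=0$ if $\xi_x=0$. If $W$ is a closed oriented manifold with total Wu class $V$, the simply-connected surgery obstruction of $x\in[W,G/O]$ is
\begin{equation}\label{obs}
\tfrac18\langle\cL(TW)(\cL(x)-1),[W]\rangle\qquad\text{or}\qquad\langle V^2\kappa(x),[W]\rangle,
\end{equation}
according as $\dim W\equiv0$ or $2$ mod $4$.

We use Sullivan's splitting $(G/O)_{(p)}\simeq BSO_{(p)}\times\mathrm{cok}J_p$ in the following form; see \cite[Chapter 5]{MM} and \cite[Chapter V]{May}.

\begin{Theorem}\label{splitthm}
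For each prime $p$ there is a map $\alpha:BSO_{(p)}\to(G/O)_{(p)}$ with underlying bundle $\psi^r-1$, such that every $x\in[Z,G/O]_{(p)}$ can be written as $\alpha(\xi)+z$ with $\xi_z=0$.

For $p=2$ there is also an $H$-map $e:(G/O)_{(2)}\to(BSO_\otimes)_{(2)}$ such that $e\alpha$ is an equivalence, $\ph(e(x))=\hat A(\xi_x)$, and $e(z)=1$ implies $\xi_z=0$.
\end{Theorem}

Expanding $\log(T/\tanh T)$, and using $\ph_k\psi^r=r^{2k}\ph_k$, gives
\begin{equation}\label{logL}
\log\cL(\alpha(\xi)+z)=\sum_{k>0}\mu_k\,\ph_k(\xi)\qquad\text{if }\xi_z=0.
\end{equation}
Let $D_k$ be the denominator of $B_k/4k$. It has the same $p$-adic valuation as $r^{2k}-1$ \cite[\S2]{A}. Hence
\begin{equation}\label{unit}
\mu_k\in t_{4k}\cdot\Z_{(p)}^\times\quad(p\text{ odd}),\qquad\mu_k\in2\cdot4^k\cdot\Z_{(2)}^\times\quad(p=2).
\end{equation}

For finite $Z$ put $K=K(Z)=\ph(\KO(Z)_{(2)})\subset H^{4*}(Z;\Q)$. This is a nilpotent non-unital ring. It is also the image of $[Z,BSO]_{(2)}$, since real line bundles have $\ph=1$. Let $\psi^2$ act on $H^{4k}(Z;\Q)$ as multiplication by $4^k$. Then $\psi^2K\subset K$, and the identity $\psi^2\xi=\xi^2-2\Lambda^2\xi$ gives
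\begin{equation}\label{frob}
\psi^2u\equiv u^2\mod 2K\qquad(u\in K).
\end{equation}
The next lemma explains the special role of the prime $2$: the classes $\cL(x)-1$ form an additive group.

\begin{Lemma}\label{imagelem}
For finite $Z$ we have $\{\cL(x):x\in[Z,G/O]_{(2)}\}=1+2\psi^2K$.
\end{Lemma}

\begin{proof}
Let $E=\hat A(\xi_x)=\ph(e(x))\in1+K$. The identity
\[\frac{T}{\tanh T}=\Big(\frac{T}{\sinh T}\Big)^2\Big(\frac{2T}{\sinh2T}\Big)^{-1}\]
shows that $\cL(x)=\psi^2(E^2/\psi^2E)$. By (\ref{frob}), $E^2/\psi^2E\in1+2K$. So the left side is a subgroup of the multiplicative group $1+2\psi^2K$.

Conversely, let $w=1+2\psi^2\ph(\xi)$ with $\xi\in[Z,BSO]_{(2)}$, and suppose that $w-1$ vanishes in degrees below $4k$. By (\ref{unit}) we may form $x=\alpha(2\cdot4^k\mu_k^{-1}\xi)$. By (\ref{logL}), $\cL(x)$ agrees with $w$ in degrees up to $4k$. Replace $w$ by $w\cL(x)^{-1}$ and repeat. The process stops because $Z$ is finite.
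\end{proof}

We identify $[\Sigma M,G/Cat]$ with the kernel of the restriction $[M\times S^1,G/Cat]\to[M,G/Cat]$. On this kernel, both $+$ and $\oplus$ agree with the addition given by the suspension coordinate. The pull-back of $x\in[M,G/Cat]$ to $M\times S^1$ is written $\bar x$.

\section{The proofs of Theorems \ref{prodthm} and \ref{mainthm}}\label{calc}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We begin as in \cite{C}. Let $c:M\to S^n$ be the collapse map. The top cell of $M$ splits off stably, so there is a split exact sequence
\[0\longrightarrow\pi_n(G/O)\dlra{c^*}[M,G/O]\longrightarrow[M_0,G/O]\longrightarrow0.\]
By \cite[Lemma 3.4]{C}, $\theta(x+c^*w)=\theta(x)+\theta(w)$, and acting by $\sigma\in\Theta_n$ adds $c^*\eta(\sigma)$ to the normal invariant. Define $\partial(x_0)$ to be the class of $\theta(x)$ in $bP_n=L_n(e)/\theta(\pi_n(G/O))$. It is independent of the extension $x$. It vanishes exactly when some extension has $\theta(x)=0$, that is, when $x_0$ lies in the image of $\eta_0$. The formulae in part 1 come from (\ref{obs}).

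If two structures have the same image under $\eta_0$, their normal invariants differ by $c^*w$ with $\theta(w)=0$. Then $w=\eta(\sigma)$ for some $\sigma\in\Theta_n$. The fibres of $\eta$ are the orbits of $bP_{n+1}$, so the fibres of $\eta_0$ are the orbits of $\Theta_n$.

Since $c^*$ is injective, all stabilisers lie in $bP_{n+1}$. Let $x=\eta([N,f])$. By \cite[Lemma 3.7]{C}, the stabiliser of $[N,f]$ consists of the elements $\theta_x(y)\sigma_{n+1}$, where
\[\theta_x(y)=\theta_{N\times[0,1]}(f^*y),\qquad y\in[\Sigma M,G/O].\]
We compute $\theta_x$ by applying (\ref{obs}) to $N\times S^1$; compare \cite[Lemma 3.8]{C}. For even $n$ there is nothing to do, since $bP_{n+1}=0$.

\emph{The case $n=4m+1$.} Wu classes are homotopy invariants, so $\theta_x(y)=\langle\kappa(y),[M\times S^1]\rangle$. Write $y=\alpha(\xi)+z$ at the prime $2$, with $\xi_z=0$. We treat the two summands separately.

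The class $\kappa(\alpha(\xi))$ is a polynomial in the Stiefel--Whitney classes of $\xi$. Products vanish on $\Sigma M$, so its top component is a multiple of $w_{4m+2}(\xi)$, which equals $Sq^2w_{4m}(\xi)$ by Wu's formula. This is zero because the top cell splits off stably.

The element $z$ comes from the finite group $[\Sigma M,SG]$. It is therefore represented by a normal map $W\to M\times S^1$ of framed manifolds, whose obstruction is the difference of their Kervaire invariants \cite{Brw}. If that difference is non-zero, there is a framed $(n+1)$-manifold of Kervaire invariant one, and then $bP_{n+1}=0$ \cite{KM}. In either case $\theta_x(y)\sigma_{n+1}=0$. This proves part 2.

\emph{The case $n=4m-1$.} Here
\begin{equation}\label{thetax}
\theta_x(y)=\tfrac18\langle\cL(x)(\cL(y)-1),[M\times S^1]\rangle.
\end{equation}
On a suspension $\cL(y)-1=\log\cL(y)$, so Theorem \ref{splitthm} and (\ref{logL}) give the formula in part 3. On a closed framed $4m$-manifold $W$, every $\xi\in\KO(W)$ satisfies $\langle\ph(\xi),[W]\rangle\in a_m\Z$. By (\ref{unit}), the stabiliser of the base point therefore has no odd torsion. The same integrality gives
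\[\tfrac18\langle2\psi^2u,[W]\rangle\in a_m4^{m-1}\Z_{(2)}=t_{4m}\Z_{(2)}\qquad(u\in K(W)).\]
By Lemma \ref{imagelem}, the class $\cL(x)(\cL(y)-1)=\cL(\bar x+y)-\cL(\bar x)$ lies in $2\psi^2K(M\times S^1)$. Hence every stabiliser has odd order. This completes part 3 and proves exactness at $\Theta_n$. When $n=4m$, the same argument for $W=M$ and $\cL(x)-1$ gives the odd order statement in part 1.

\emph{Part 4.} Let $A\subset[M,G/O]$ be the subgroup where $\cL-1$ vanishes in degrees below $4k$. Let $A'\subset[\Sigma M,G/O]$ be the subgroup where it vanishes in degrees below $4(m-k)$. Every normal invariant is realised since $n$ is odd. By (\ref{thetax}),
\[b(x,y)=\theta_x(y)-\theta_0(y)=\tfrac18\langle\cL_k(x)\cL_{m-k}(y),[M\times S^1]\rangle\]
is a bilinear form $A\times A'\to\Z$. Since $\theta_0(y)\sigma_{4m}=0$, the element $b(x,y)\sigma_{4m}$ stabilises the structures over $x$. By the Smith normal form, $b$ attains the greatest common divisor $b_0$ of its values. The group $8\,t_{4k}t_{4(m-k)}\cdot bP_{4m}$ has odd order, so it suffices to show that $b_0$ divides $t_{4k}t_{4(m-k)}$ in $\Z_{(p)}$ for every odd $p$.

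The coefficient ring of $KO_{(p)}$ is a graded principal ideal domain. Poincar\'e duality for the framed manifold $M$ and the universal coefficient theorem therefore show that the lattices
\[R=\ph(KO(M)_{(p)}),\qquad R'=\ph(\KO(\Sigma M)_{(p)})\]
are dual over $\Z_{(p)}$ under $(u,v)\mapsto\langle uv,[M\times S^1]\rangle$. Let $R^i\subset R$ consist of the elements which vanish in degrees below $4i$. By hypothesis $R^k/R^{k+1}$ is a non-zero direct summand of the free module $R/R^{k+1}$. So there are $u=\ph(\xi)\in R^k$ and $v=\ph(\xi')\in R'$ which pair to $1$, with $v$ annihilating $R^{k+1}$. The last condition says that $v$ vanishes in degrees below $4(m-k)$. Thus $\alpha(\xi)\in A_{(p)}$ and $\alpha(\xi')\in A'_{(p)}$, and (\ref{logL}) gives $b(\alpha(\xi),\alpha(\xi'))=\mu_k\mu_{m-k}/8$. Now apply (\ref{unit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{prodthm}]
The maps $c_I$ split $M$ stably into spheres. So $[M,G/O]$ is the direct sum of the groups $c_I^*\pi_{n_I}(G/O)$, and $[M_0,G/O]$ is the sum over the proper subsets $I$. The Hirzebruch class of $x=\sum c_I^*x_I$ is the product $\cL(x)$ in the statement. The class $\kappa(x)=\sum c_I^*\kappa(x_I)$ has no top component when all the $I$ are proper. Theorem \ref{mainthm} now gives everything except the list of generators.

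For that, let $n\equiv3$ mod $4$ and write $[\Sigma M,G/O]=\bigoplus_J\pi_{n_J+1}(G/O)$. Let $I$ be the complement of $J$. By (\ref{thetax}), $\theta_x$ vanishes on the summand $J$ unless $4\mid n_I$. In that case it maps the summand onto the multiples of $t_{n_J+1}\langle\cL(x),[M_I]\rangle$. The empty set $I$ contributes $t_{n+1}\sigma_{n+1}=0$.
\end{proof}

For Example \ref{ex}, we have $\Theta_{11}=bP_{12}=\Z_{992}$, and $\pi_i(G/O)=0,\Z,0,\Z\times\Z_2$ for $i=3,4,7,8$. The stabiliser is generated by $448d_{2}$, $448d_{3}$ and $448d_{23}+512d_2d_3$ modulo $992=32\cdot31$. It is trivial if $31$ divides $d_2$, $d_3$ and $d_{23}$, and has order $31$ otherwise.

\section{A second addition on $G/O$}\label{add}

\begin{Proposition}\label{lambdaprop}
There is a homotopy equivalence $\lambda:(G/O)_{(2)}\to(G/O)_{(2)}$ such that
\[F\lambda(x+y)=F\lambda(x)\oplus F\lambda(y)\]
for all $Z$ and all $x,y\in[Z,G/O]_{(2)}$.
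\end{Proposition}

Until the end of its proof, all spaces are localised at $2$. Consider the power series
\[g(T)=\tfrac18\log(1+8T)=T-4T^2+\tfrac{64}{3}T^3-\dots\ \in\ T-4T^2+8T\,\Z_{(2)}[[T]].\]
It satisfies $g(S+T+8ST)=g(S)+g(T)$, so $g(\ell(x))$ is additive for Whitney sum. This way of making $\ell$ primitive is classical. Our task is to realise it, up to an additive error, by a self-map of $G/O$. We first do so on the factor $BSO$.

\begin{Lemma}\label{betalem}
There is a map $\beta:BSO\to G/O$ such that $\alpha'=\alpha+\alpha\circ\psi^2+2\beta$ satisfies
\[\ell(\alpha')=g(\ell(\alpha)),\qquad\kappa(\alpha')=\kappa(\alpha).\]
\end{Lemma}

\begin{proof}
We first choose $\beta$ so that
\begin{equation}\label{Lbeta}
\cL(\beta)^2=\frac{1+\log\cL(\alpha)}{\cL(\alpha)\,\cL(\alpha\circ\psi^2)}.
\end{equation}
Restrict to a finite skeleton $Z$ of the unlocalised space $BSO$. By Lemma \ref{imagelem}, $\cL(\alpha)=\psi^2(1+2u)$ with $u\in K$. By (\ref{logL}), $\cL(\alpha\circ\psi^2)=\psi^2\cL(\alpha)$. Since $2^i/i\in4\Z_{(2)}$ for $i\geq3$, the congruence (\ref{frob}) gives
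\[1+\log(1+2u)\equiv1+2u-2u^2\equiv(1+2u)(1+2\psi^2u)\mod4K.\]
So the right side of (\ref{Lbeta}) is $\psi^2(1+4w)$ with $w\in K$. All non-constant coefficients of $\sqrt{1+4T}$ are even integers, so its square root lies in $1+2\psi^2K$. By Lemma \ref{imagelem}, (\ref{Lbeta}) has a solution on $Z$.

The solutions on $Z$ form a coset of the torsion subgroup of $[Z,G/O]_{(2)}$, which is finite. An inverse limit of non-empty finite sets is non-empty. Hence there are compatible solutions on all skeleta, and they are the restrictions of a map $\beta$ defined on $BSO$.

Now $\cL(\alpha')=1+\log\cL(\alpha)$, so $\ell(\alpha')=g(\ell(\alpha))$ rationally. The class $\kappa$ and the mod $2$ reduction of $\ell$ are additive for Whitney sum, so both vanish on $2\beta$. They also vanish on $\alpha\circ\psi^2$. Indeed, $\psi^2$ of a sum of real line bundles is trivial, so by the splitting principle $\psi^2:BSO\to BSO$ is zero on reduced mod $2$ cohomology. Therefore $\kappa(\alpha')=\kappa(\alpha)$ and
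\[\ell(\alpha')\equiv\ell(\alpha)\equiv g(\ell(\alpha))\mod 2.\]
All torsion in $H^*(BSO;\Z_{(2)})$ has order $2$. A class there is thus determined by its rational and mod $2$ reductions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lambdaprop}]
Let $\rho=(e\alpha)^{-1}e:G/O\to BSO$ and define
\[z(x)=x-\alpha(\rho x),\qquad\lambda(x)=\alpha'(\rho x)+z(x),\qquad\gamma(x)=\ell(z(x)).\]
On homotopy groups $\lambda=1+\nu$, where $\nu=(\alpha'-\alpha)\rho$. Products vanish on spheres, so Lemma \ref{betalem} shows that $\alpha'$ and $\alpha$ agree on rational homotopy groups. Thus the image of $\nu$ is torsion. The torsion of $\pi_*(BSO)$ consists of groups of order $2$. These are killed by $2\beta$ and by $\psi^2=-2\Lambda^2$, so $\nu$ vanishes on torsion. Hence $\nu^2=0$ and $\lambda$ is an equivalence.

By Theorem \ref{MSthm}(1), it remains to show that $\kappa(\lambda x)$ and $\ell(\lambda x)$ are additive in $x$. The first equals $\kappa(x)$, which is additive. For the second, $e(z(x))=1$, so $z(x)$ has trivial underlying bundle and $8\gamma(x)=0$. In particular $g(\gamma(x))=\gamma(x)-4\gamma(x)^2$. Theorem \ref{MSthm}(2) and Lemma \ref{betalem} give
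\[\ell(\lambda x)=g(\ell(\alpha\rho x))+\gamma(x)=g(\ell(x))+4\gamma(x)^2.\]
So we need only show that $4\gamma^2$ is additive.

Put $d=z(\alpha\,\mathrm{pr}_1+\alpha\,\mathrm{pr}_2):BSO\times BSO\to G/O$. Since $e$ is an $H$-map, $\rho(x+y)=\rho(\alpha\rho x+\alpha\rho y)$. It follows that
\[z(x+y)=z(x)+z(y)+d(\rho x,\rho y).\]
We have $8\ell(d)=0$. By the K\"unneth theorem all torsion in $H^*(BSO\times BSO;\Z_{(2)})$ has order $2$, so $2\ell(d)=0$. Thus $2\gamma(x+y)=2\gamma(x)+2\gamma(y)$. On squaring, the cross term is $8\gamma(x)\gamma(y)=0$, so $4\gamma^2$ is additive.
\end{proof}

\begin{Corollary}\label{addcor}
Let $P$ consist of good primes. For finite $Z$ there is a natural abelian group structure $\boxplus$ on $[Z,G/O]_P$, with the constant map as zero, such that $F(x\boxplus y)=Fx\oplus Fy$.
\end{Corollary}

\begin{proof}
For $P=\{2\}$ put $x\boxplus y=\lambda(\lambda^{-1}x+\lambda^{-1}y)$.

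Let $p$ be odd and good. By (\ref{logL}) and (\ref{unit}), $F\alpha:BSO_{(p)}\to(G/Top)_{(p)}$ is an isomorphism on homotopy groups. So $F$ has a section $\tau$. As $F$ is additive for Whitney sum, $x\mapsto(Fx,x-\tau Fx)$ is a natural bijection
\[[Z,G/O]_{(p)}\longrightarrow[Z,G/Top]_{(p)}\times\mathrm{Ker}(F).\]
Use $\oplus$ on the first factor and $+$ on the second.

For general $P$, recall that $[Z,G/O]$ is finitely generated under Whitney sum and that $F$ is a rational equivalence. Hence $[Z,G/O]_P$ is the set of families $(x_p)\in\prod_{p\in P}[Z,G/O]_{(p)}$ for which all the $Fx_p$ have the same image in $[Z,(G/Top)_\Q]$. This set is a subgroup for the additions just defined. The equation for $F$ holds because it holds at each $p\in P$.
\end{proof}

\section{The proof of Theorem \ref{grpthm}}\label{grp}
We write $\ominus$ and $\boxminus$ for the subtractions belonging to $\oplus$ and $\boxplus$.

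\begin{proof}[Proof that 1 implies 2]
Localise everything at $P$, and give $[M,G/O]$ the addition $\boxplus$. Then $F$ and $\theta^{Diff}=\theta^{Top}F$ are homomorphisms. So $U=\mathrm{Im}(\eta^{Diff})=\mathrm{Ker}(\theta^{Diff})$ is a subgroup. Let $L=L_{n+1}(\Gamma)$, and let $I^{Diff}\subset I^{Top}\subset L$ be the images of $[\Sigma M,G/O]$ and $[\Sigma M,G/Top]$.

We claim that every $s\in\cS^{Diff}(M)_P$ has stabiliser $I^{Diff}$ in $L$. Let $x=\eta(s)$. By the homotopy sequence of (\ref{fib}), the stabiliser is the image of $\pi_1(\mathrm{Map}(M,G/O),x)$. A loop at $x$ gives a class $w\in[M\times S^1,G/O]$ restricting to $x$, and all such classes occur. The second map in (\ref{fib}) commutes with translation, so the image of this loop in $L$ is
\[\theta(Fw\ominus F\bar x)=\theta(F(w\boxminus\bar x)).\]
By naturality of $\boxplus$, the element $w\boxminus\bar x$ runs through exactly $[\Sigma M,G/O]$. This proves the claim.

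Consider the abelian group $Q=\{(s,x)\in\cS^{Top}(M)_P\times U:\eta(s)=Fx\}$. It is an extension of $U$ by $L/I^{Top}$. The functor $\mathrm{Ext}^1_\Z(U,-)$ preserves surjections, so there is a map of extensions of abelian groups
\[\begin{array}{ccccccccc}
0&\to&L/I^{Diff}&\to&E&\to&U&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&L/I^{Top}&\to&Q&\to&U&\to&0.
\end{array}\]
The middle map is onto. For each $x\in U$ choose $s_x\in\cS^{Diff}(M)_P$ over $x$, and choose $\varepsilon_x\in E$ over $(Fs_x,x)$. Take $s_0$ to be the base point and $\varepsilon_0=0$. By the claim,
\[E\longrightarrow\cS^{Diff}(M)_P,\qquad a+\varepsilon_x\longmapsto a\cdot s_x\quad(a\in L/I^{Diff})\]
is a bijection. Since $F$ is $L$-equivariant, this bijection identifies $\omega$, $\eta$ and $F$ with the homomorphisms $L\to E$, $E\to U$ and $E\to Q\to\cS^{Top}(M)_P$. The maps further left in (\ref{ses}) are already homomorphisms.
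\end{proof}

\begin{proof}[Proof that 1 implies 3]
Let $o:G/Top\to B(Top/O)$ be the obstruction to lifting through $F$. It induces a homomorphism $o:[\Sigma N,G/Top]\to[N,Top/O]$. By smoothing theory \cite{KS}, $[N,Top/O]$ is the set of concordance classes of smoothings of $N$, and connected sum with $\sigma\in\Theta_n=\pi_n(Top/O)$ corresponds to $c^*\sigma$. The smoothings which give the base point of $\cS^{Diff}(N)$ form the image under $o\circ\eta$ of the relative structure set $\cS^{Top}(N\times[0,1])$. Thus
\begin{equation}\label{Ih}
\sigma\in I_h(N)\iff c^*\sigma\in o\big(\mathrm{Ker}\,\theta^{Top}_{N\times[0,1]}\big).
\end{equation}

Let $x=\eta([N,f])$, let $p$ be good, and let $\sigma\in I_h(N)$ be $p$-primary. By (\ref{Ih}) there is $y\in[\Sigma M,G/Top]$ with $o(y)=c^*\sigma$ and $\theta_{N\times[0,1]}(f^*y)=0$. As in \cite[Lemma 3.9]{C}, apply the composition formula for normal invariants (\cite{Ra2}, \cite[Proposition 3.10]{C}) to $f\times\mathrm{Id}_{S^1}$. This gives $\theta_{M\times S^1}(F\bar x+y)=0$. The map $\theta_{M\times S^1}$ is additive for $\oplus$ and vanishes on $F\bar x$, and $L_{n+1}(\Gamma)$ is a summand of $L_{n+1}(\Gamma\times\Z)$. Hence
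\[y'=(F\bar x+y)\ominus F\bar x\ \in\ [\Sigma M,G/Top]\]
lies in the kernel of $\theta_{M\times[0,1]}$. We show that $o(y')=o(y)$ after localising at $p$.

The operation $(a,b)\mapsto(a+b)\ominus a\ominus b$ vanishes when either argument does. It therefore defines a natural pairing
\[\Phi:[Z_1,G/Top]_{(p)}\times[Z_2,G/Top]_{(p)}\longrightarrow[Z_1\wedge Z_2,G/Top]_{(p)}.\]
If the $Z_i$ are finite then $\Phi(Fa,Fb)$ lies in the image of $F$. Indeed, by Corollary \ref{addcor} it is the image of $(a+b)\boxminus a\boxminus b$, which is trivial on $Z_1\vee Z_2$.

By definition $y'=y\oplus\delta^*\Phi(Fx,y)$, where $\delta:\Sigma M\to M\wedge\Sigma M$ is the suspension of the reduced diagonal. By cellular approximation, $\delta$ deforms into $M\wedge\Sigma M_0$. Since $o(y)=c^*\sigma$ vanishes on $M_0$, the restriction of $y$ to $\Sigma M_0$ lies in the image of $F$. So $\delta^*\Phi(Fx,y)$ lies in the image of $F$, and $o(y')=o(y)=c^*\sigma$ at $p$.

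By (\ref{Ih}) for $M$, a multiple of $\sigma$ prime to $p$ lies in $I_h(M)$, and hence so does $\sigma$. The opposite inclusion follows on replacing $f$ by a homotopy inverse.
\end{proof}

\begin{proof}[Proof that each of 2 and 3 implies 1]
Suppose that $p\in P$ is not good, and let $m$ be least with $p\mid t_{4m}$. Since $t_4=2$ we have $m\geq2$, and $8\,t_4t_{4m-4}$ is prime to $p$. Take $M=S^3\times S^{4m-4}$. By \cite[Theorem 1.6]{C}, or Theorem \ref{prodthm}, the base point has trivial stabiliser in $\Theta_{4m-1}$, while another structure is fixed by the whole non-zero $p$-primary part of $bP_{4m}$. So 3 fails.

The stabilisers in $L_{4m}(e)$ are the images of the groups $\pi_1(\mathrm{Map}(M,G/O),x)$, so they commute with localisation. Hence the $P$-local map $\eta$ has two non-empty finite fibres of different sizes, and 2 fails.
\end{proof}

\section{The groups $8\,t_{4j}t_{4k}\cdot bP_{4(j+k)}$}\label{num}
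If one of these groups vanishes, we obtain an extremely good rational approximation to a power of $\pi$. We exclude this with the following explicit form of Feldman's transcendence measure.

\begin{Theorem}[{\cite[Theorem 2]{NW}}]\label{NWthm}
Let $Q\in\Z[T]$ be non-zero of degree at most $d$. Suppose that the absolute values of its coefficients sum to at most $H$, where $H\geq3$. Then
\[\log|Q(\pi)|\geq-2\cdot10^6\,d\,(\log H+d\log d)(1+\log d).\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{numthm}]
Let $v_i=(2^{2i-1}-1)\mathrm{Num}(B_i/4i)$ be the odd part of $t_{4i}$. Put $\zeta^*(s)=1-2^{-s}+3^{-s}-\dots=(1-2^{1-s})\zeta(s)$, so that $1-4^{-i}<\zeta^*(2i)<1$. Euler's formula for $\zeta(2i)$ reads
\begin{equation}\label{euler}
v_i=\frac{D_i\,(2i-1)!\,\zeta^*(2i)}{2\pi^{2i}}.
\end{equation}
Suppose that the group vanishes, with $j\leq k$, and put $m=j+k$. Then $h=v_jv_k/v_m$ is a positive integer. We shall bound $k$. All implied constants below are absolute and effective.

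By von Staudt's theorem, $D_i$ divides $4i$ times the product of the primes $p$ with $p-1\mid2i$. The number of divisors of $2i$ is $O(i^{1/5})$, so $\log D_i=O(k^{1/4})$ for $i\leq k$. By (\ref{euler}),
\[1\leq h=\frac{D_jD_k}{D_m\cdot2k\binom{2m-1}{2j-1}}\cdot\frac{\zeta^*(2j)\zeta^*(2k)}{2\zeta^*(2m)}\leq\frac{D_jD_k}{4^j},\]
where we used $\binom{2m-1}{2j-1}\geq2^{2j-1}$. Thus $j=O(k^{1/4})$.

Now consider the positive integers $q=v_jD_k$ and $a=hD_m(2m-1)!/(2k-1)!$. By (\ref{euler}) again,
\[\frac aq=\pi^{2j}\,\frac{\zeta^*(2k)}{\zeta^*(2m)},\qquad\text{and so}\qquad|q\pi^{2j}-a|\leq2q\pi^{2j}4^{-k}.\]
Since $v_j\leq D_j(2j)!$, both $\log q$ and $\log a$ are $O(k^{1/4}\log k)$. The polynomial $Q=qT^{2j}-a$ therefore satisfies
\[\log|Q(\pi)|\leq-k\log4+O(k^{1/4}\log k).\]
On the other hand, Theorem \ref{NWthm} gives $\log|Q(\pi)|\geq-O(k^{1/2}\log^2k)$. These two inequalities bound $k$, and hence $m\leq2k$.
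\end{proof}

\begin{thebibliography}{MMM}
\bibitem[A]{A} J. F. Adams, \emph{On the groups $J(X)$ II}, Topology 3 (1965), 137--171.
\bibitem[Bi]{Bi} S. Biswas, \emph{Smooth structure sets of products of spheres and manifolds homotopy equivalent to them}, arXiv:2606.10239.
\bibitem[Brw]{Brw} E. H. Brown, \emph{Generalizations of the Kervaire invariant}, Ann. of Math. 95 (1972), 368--383.
\bibitem[Bru]{Bru} G. Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. 46 (1971), 381--407.
\bibitem[C]{C} D. Crowley, \emph{The smooth structure set of $S^p\times S^q$}, arXiv:0904.1370.
\bibitem[H]{H} R. Hu, \emph{$L$-theory characteristic classes}, arXiv:2309.05170.
\bibitem[K-M]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.
\bibitem[K-S]{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.
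\bibitem[M-M]{MM} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, 1979.
\bibitem[May]{May} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, 1977.
\bibitem[M-S]{MS} J. Morgan and D. Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. 99 (1974), 463--544.
\bibitem[N-W]{NW} Yu. Nesterenko and M. Waldschmidt, \emph{On the approximation of the values of exponential function and logarithm by algebraic numbers}, Mat. Zapiski 2 (1996), 23--42; arXiv:math/0002047.
\bibitem[N]{N} A. Nicas, \emph{Induction theorems for groups of homotopy manifold structures}, Mem. Amer. Math. Soc. 267, 1982.
\bibitem[Q]{Q} F. Quinn, \emph{A geometric formulation of surgery}, in Topology of Manifolds, Markham, 1970, 500--511.
\bibitem[Ra1]{Ra1} A. Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Math. 102, 1992.
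\bibitem[Ra2]{Ra2} A. Ranicki, \emph{A composition formula for manifold structures}, Pure Appl. Math. Q. 5 (2009), 701--727.
\bibitem[R-S]{RS} C. Rourke and D. Sullivan, \emph{On the Kervaire obstruction}, Ann. of Math. 94 (1971), 397--413.
\bibitem[Sc]{Sc} R. Schultz, \emph{On the inertia group of a product of spheres}, Trans. Amer. Math. Soc. 156 (1971), 137--153.
\bibitem[T-W]{TW} L. Taylor and B. Williams, \emph{Surgery spaces: formulae and structure}, Lecture Notes in Math. 741, 1979, 170--195.
\bibitem[We]{We} S. Weinberger, \emph{On smooth surgery}, Comm. Pure Appl. Math. 43 (1990), 695--696.
\end{thebibliography}

\end{document}
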